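# Range versus variance for linear extensions: a short proof with the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aires and Kahn proved that if some element of a finite poset is incomparable with many others, then the position of some element in a uniformly random linear extension has large variance. We give a short proof that uses only an adjacent swap and the inequalities of Chebyshev and Jensen. It also gives a bound: the range is at most a constant times the cube of one plus the largest standard deviation. A separate example shows that the exponent 3 is best possible.

## 1. Introduction

Let $P$ be a poset with $n$ elements. Let $f:P\to[n]=\{1,\dots,n\}$ be a uniformly random linear extension, that is, an order-preserving bijection. For $x\in P$, let $\sigma(x)$ be the standard deviation of $f(x)$, and let $\pi(x)$ be the number of elements incomparable with $x$. Put
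$$\sigma(P)=\max_x\sigma(x),\qquad \pi(P)=\max_x\pi(x).$$
The parameter $\pi(P)$ is called the *range* of $P$.

### Previous work

The main theorem of Aires and Kahn [1, Theorem 1.3] states that
$$\pi(P)\to\infty\quad\Longrightarrow\quad\sigma(P)\to\infty,\tag{1}$$
uniformly over all finite posets. The case of width two had been proved earlier by Aires (see [1, §1]). Consequences of (1) are used in the recent improvement of the bound in the 1/3–2/3 conjecture [3], and in extending Aires's solution of the Kahn–Saks conjecture from large width to large range [2]. Both papers quote these consequences from [1], and I know of no other proof of (1).

The proof in [1] selects an extremal pair of mutually incomparable sets, reduces by conditioning to posets of width two, and treats those by a case analysis. It uses three substantial results: Stanley's log-concavity theorem, the Graham–Yao–Yao correlation inequality, and Grünbaum's theorem on centroids. No rate is stated.

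### What is new

**Theorem 1.** *If $P$ is a finite poset and $k$ is a positive integer with $\sigma(P)\le k$, then $\pi(P)\le(200k)^3$. Hence every finite poset satisfies*
$$\sigma(P)\ \ge\ \frac{\pi(P)^{1/3}}{200}-1 .$$

This contains (1). The whole proof is in Section 2. It works directly in $P$ and quotes no result about posets, log-concavity, correlation or convex bodies. It bypasses the averaged statement [1, Theorem 3.1] through which (1) was first derived.

**Theorem 2.** *There are posets $P$ of width two with $\pi(P)$ arbitrarily large and $\sigma(P)=O(\pi(P)^{1/3})$.*

Thus the exponent in Theorem 1 is sharp. Theorem 2 is proved in Section 3 and is not needed for Theorem 1.

### The idea

An *ideal* is a downward closed subset of $P$. For an ideal $I$, the probability $p_t$ that position $t$ holds an element of $I$ is nonincreasing in $t$. If all variances are small, then two incomparable elements whose typical positions are far apart give an ideal for which $p_t$ stays away from $0$ and $1$ for a long time. So $p_t$ is almost constant on a long interval. A swap then shows that the elements there cannot be concentrated.

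Swapping adjacent incomparable elements is a standard device in this subject; see for example [8]. The use of a bounded monotone density is akin to the use of bounded increasing slopes in [1, §4].

## 2. Proof of Theorem 1

Assume $\sigma(P)\le k$ and put $s=20k$. An *interval* is a set of consecutive integers. We write $\mathbb E[X;\mathcal E]$ for $\mathbb E[X\mathbf 1_{\mathcal E}]$.

The first lemma gives each element $z$ a deterministic *home* $m(z)$. It uses only that $f$ is a random bijection with variances at most $k^2$.

**Lemma 3.** *There is a map $m:P\to[n]$ such that*

(a) *$\mathbb P(f(z)=m(z))\ge 1/s$ for every $z\in P$;*

(b) *for every $S\subseteq P$ and every interval $J\subseteq[n]$,*
$$\mathbb E\,\Big|\,|S\cap f^{-1}(J)|-|S\cap m^{-1}(J)|\,\Big|\le 2s .$$

*Proof.* Let $h(z)=\mathbb Ef(z)$. By Chebyshev's inequality, with probability at least $3/4$ the value $f(z)$ is one of the at most $4k$ integers at distance less than $2k$ from $h(z)$. Let $m(z)$ be the most likely of these. Its probability is at least $3/(16k)$, which gives (a).

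Fix $c\in\mathbb Z+\frac12$. Say that $z$ *crosses* $c$ if $c$ lies between $f(z)$ and $m(z)$. With $d=|h(z)-c|$, we have
$$\mathbb P(z\text{ crosses }c)\ \le\ \frac{8k^2}{4k^2+d^2}\ \le\ \mathbb E\,\frac{8k^2}{3k^2+(f(z)-c)^2}.$$
The first inequality is trivial if $d<2k$. If $d\ge 2k$, crossing forces $|f(z)-h(z)|>d$, which has probability at most $k^2/d^2$, and the first inequality follows. The second is Jensen's inequality, since $\mathbb E(f(z)-c)^2\le k^2+d^2$.

Sum over $z$. Since $f$ is a bijection, the expected number of elements crossing $c$ is at most
$$\sum_{j\in\mathbb Z}\frac{8k^2}{3k^2+(j-c)^2}\ \le\ \frac83+\int_{-\infty}^{\infty}\frac{8k^2\,dr}{3k^2+r^2}\ \le\ 3+15k\ \le\ s .$$
If exactly one of $f(z)$ and $m(z)$ lies in $J=\{a,\dots,b\}$, then $z$ crosses $a-\frac12$ or $b+\frac12$. This gives (b). ∎

For a nonempty ideal $I$, let $\xi_t$ be the indicator that position $t$ holds an element of $I$, and let $p_t=\mathbb E\xi_t$.

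**Lemma 4.** *The sequence $p_t$ is nonincreasing. Moreover, let $z\in I$ and $u\in[n]$. Let $A$ be the average of $\xi_t$ over some positions $t\le u$, and let $B$ be the average over some positions $t\ge u$. Then for every real $p$,*
$$(1-p)\,\mathbb P(f(z)=u)\ \le\ \mathbb E|A-p|+\mathbb E|B-p| .\tag{2}$$

*Proof.* If $(\xi_t,\xi_{t+1})=(0,1)$, the elements in positions $t$ and $t+1$ are incomparable, because $I$ is an ideal. Swapping them gives a linear extension with $(\xi_t,\xi_{t+1})=(1,0)$. This map is injective and moves no element of $I$ to a later position. Hence, for every $v$,
$$\mathbb E[\xi_t;\,f(z)\le v]\quad\text{is nonincreasing in }t .$$
Taking $v=n$ shows that $p_t$ is nonincreasing. Taking $v=u$ and $v=u-1$ gives
$$\begin{aligned}\mathbb P(f(z)=u)&=\mathbb E[\xi_u;\,f(z)\le u]-\mathbb E[\xi_u;\,f(z)<u]\\ &\le\mathbb E[A;\,f(z)\le u]-\mathbb E[B;\,f(z)<u].\end{aligned}$$
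Subtract $p\,\mathbb P(f(z)=u)$ from both sides. The right side becomes
$$\mathbb E[A-p;\,f(z)\le u]-\mathbb E[B-p;\,f(z)<u],$$
and (2) follows. ∎

*Proof of Theorem 1.* Put $\ell=40s^2$. It suffices to show that
$$|m(x)-m(y)|<12s\ell\quad\text{whenever $x$ and $y$ are incomparable.}\tag{3}$$
Indeed, the elements incomparable with $x$ then have their homes in an interval of at most $24s\ell$ positions. Lemma 3(b) with $S=P$ gives
$$\pi(x)\le 24s\ell+2s\le1000s^3=(200k)^3 .$$

Suppose that $x,y$ are incomparable and $m(y)-m(x)\ge12s\ell$. The ideal $I=\{z:z\le y\}$ contains $y$ but not $x$. By Lemma 3(a), $p_{m(x)}\le1-1/s$ and $p_{m(y)}\ge1/s$.

Between $m(x)$ and $m(y)$ there are $4s$ disjoint intervals of $3\ell$ positions. On one of them, say $W$, the nonincreasing sequence $p_t$ falls by at most $1/(4s)$. So there is a number $p$ such that
$$\frac1s\le p_t\le1-\frac1s\quad\text{and}\quad|p_t-p|\le\frac1{8s}\qquad\text{for all }t\in W.\tag{4}$$

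We derive a contradiction from (4), making no further use of $x$ and $y$. We may assume $p\le1/2$. Otherwise, reverse the order of $P$ and of the positions, replace $I$ by its complement, and replace $p$ by $1-p$. This preserves (4) and both properties of the homes.

Let $J$ be the middle third of $W$. By (4), $\mathbb E|I\cap f^{-1}(J)|\ge\ell/s>2s$. So by Lemma 3(b), some $z\in I$ has its home $u=m(z)$ in $J$. Let $A$ and $B$ be the averages of $\xi_t$ over the $\ell$ positions just before $u$ and just after $u$, respectively. All these positions lie in $W$.

By Lemma 3(b) with $S=I$, there is a constant $a$ with $\mathbb E|A-a|\le2s/\ell$. Hence $\mathbb E|A-\mathbb EA|\le4s/\ell=1/(10s)$. Together with (4), this gives
$$\mathbb E|A-p|\le\frac1{10s}+\frac1{8s}<\frac1{4s},$$
and the same holds for $B$. So the right side of (2) is less than $1/(2s)$. The left side is at least $1/(2s)$ by Lemma 3(a). This contradiction proves (3).

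The last assertion of the theorem follows by taking $k=\lfloor\sigma(P)\rfloor+1$. ∎

**Remark.** Theorem 1 can replace (1) in the deductions of [1, Theorems 1.6–1.8], and it makes the bounded-width result quantitative. Suppose that $P$ has width at most $w$ and that $|\mathbb P(f(x)<f(y))-\frac12|\ge\varepsilon>0$ for all distinct $x,y$. The short argument of [1, §2], which is independent of (1), gives $\sigma(P)=O((2\varepsilon)^{-w^2})$. Theorem 1 then gives $\pi(P)=O((2\varepsilon)^{-3w^2})$, with an absolute implied constant.

## 3. The exponent is sharp

We use a poset whose linear extensions are the lattice paths above a parabola. Cube-root fluctuations above a curved obstacle are a known phenomenon; see Ferrari and Spohn [5] and Ott and Velenik [9]. Haqi [6] used width-two posets with a curved boundary for a different question. We prove the estimate we need directly, using Doob's maximal inequality and two classical facts.

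* **Daykin's inequality [4].** For subsets $\mathcal A,\mathcal B$ of a finite distributive lattice, $|\mathcal A||\mathcal B|\le|\mathcal A\vee\mathcal B||\mathcal A\wedge\mathcal B|$. Here $\mathcal A\vee\mathcal B$ and $\mathcal A\wedge\mathcal B$ are the sets of pairwise joins and meets.
* **Hoeffding's bound [7].** If $S$ is the sum of $d$ draws without replacement from a population of zeros and ones, then $\mathbb Ee^{\lambda(S-\mathbb ES)}\le e^{\lambda^2d/8}$ for all real $\lambda$. In particular, $\operatorname{Var}S\le d/4$.

*Proof of Theorem 2.*

**The poset.** Let $K\ge8$ be a multiple of $4$. Put $n=K^3/16$ and
$$\gamma(t)=\frac{3t}4-\frac{t^2}{4n}\qquad(0\le t\le n).$$
Then $\gamma(0)=0$, $\gamma(n)=n/2$ and $\frac14\le\gamma'\le\frac34$.

Take two chains $x_1<\dots<x_{n/2}$ and $y_1<\dots<y_{n/2}$. A *path* is an integer sequence with increments in $\{0,1\}$. Encode a shuffle of the chains by the path $(N_t)$, where $N_t$ counts the $x$'s in the first $t$ positions. Let $f_0$ be the shuffle with path $\lceil\gamma(t)\rceil$. Define $P$ by adding the relations $x_i<y_j$ whenever $f_0(x_i)<f_0(y_j)$.

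The linear extensions of $P$ are the shuffles in which no $y_j$ comes earlier than it does in $f_0$. Equivalently, they are the shuffles with
$$H_t:=N_t-\gamma(t)\ge0\quad\text{for all }t.$$
Since $\lceil\gamma(4)\rceil\le3$, we have $f_0(y_1)\le4$. Therefore $\pi(P)\ge n/2-3=K^3/32-3$. It remains to show that $\sigma(P)=O(K)$.

**Reduction to a height bound.** We will prove that
$$M:=\max_t\mathbb Ee^{H_t/K}\le e^{14}.\tag{5}$$
To see that this suffices, let $z\in P$ and $t=f_0(z)$, and let $j\ge0$ be an integer.

If $z=x_i$, then $f(z)\le t$. The event $f(z)<t-j$ implies $N_{t-j}\ge i\ge\gamma(t)$, and so $H_{t-j}\ge j/4$.

If $z=y_i$, then $f(z)\ge t$. The event $f(z)>t+j$ implies $t+j-N_{t+j}<i\le t-\gamma(t)$, and so $H_{t+j}\ge j/4$.

In both cases Markov's inequality gives $\mathbb P(|f(z)-t|>j)\le Me^{-j/(4K)}$. So (5) implies $\sigma(z)=O(K)$.

**Proof of (5).** Since $H_0=H_n=0$, the maximum $M$ is attained at some $t$ with $0<t<n$. Put
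$$d=\min\{K^2,\,t,\,n-t\},\qquad \kappa=\frac{d^2}{4n}\le4K,\qquad \bar H=\frac{H_{t-d}+H_{t+d}}2 .$$
Condition on $N_{t-d}$ and $N_{t+d}$. The path on $[t-d,t+d]$ is then uniform on the set $\Omega$ of paths that have these endpoints and stay weakly above $\gamma$.

Let $L$ be the affine function joining the endpoints. For $|\theta|\le1$,
$$\begin{aligned}(L-\gamma)(t+\theta d)&=\frac{1-\theta}2H_{t-d}+\frac{1+\theta}2H_{t+d}-\kappa(1-\theta^2)\\&\ge(1-\theta^2)\big(\bar H/2-\kappa\big).\end{aligned}$$
Set $r=2K$ if $\bar H\ge8K$, and $r=6K$ otherwise. In either case $L+r-2K\ge\gamma$ on $[t-d,t+d]$.

Define $\Omega'$ as $\Omega$ was defined, but with both endpoints raised by $r$. For $\omega\in\Omega$ and $\omega'\in\Omega'$, the pointwise maximum lies in $\Omega'$ and the pointwise minimum lies in $\Omega$. Daykin's inequality with $\mathcal A=\{\omega\in\Omega:\omega_t\ge j\}$ and $\mathcal B=\Omega'$ gives
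$$\frac{|\{\omega\in\Omega:\omega_t\ge j\}|}{|\Omega|}\le\frac{|\{\omega\in\Omega':\omega_t\ge j\}|}{|\Omega'|}\qquad\text{for all }j.\tag{6}$$

Let $Z$ be a uniform path with the original endpoints and no constraint, and put $X_j=Z_{t-d+j}-L(t-d+j)$. The increments of $Z$ are draws without replacement, so $X_j/(2d-j)$ is a martingale for $0\le j\le d$. By Doob's inequality,
$$\mathbb P\Big(\max_{j\le d}|X_j|\ge2K\Big)\le\frac{\mathbb E(X_d/d)^2}{(K/d)^2}\le\frac d{4K^2}\le\frac14 .$$
By time reversal, the same bound holds on the second half of the interval. So $Z+r$ stays weakly above $\gamma$ with probability at least $1/2$. Conditioned on this event, $Z+r$ is uniform on $\Omega'$.

Now use (6), Hoeffding's bound with $\lambda=1/K$, and the identity $L(t)-\gamma(t)=\bar H-\kappa$. They give
$$\mathbb E\big[e^{H_t/K}\mid N_{t-d},N_{t+d}\big]\le2\,\mathbb E_Z\,e^{(Z_t+r-\gamma(t))/K}\le2e^{1/8}e^{(\bar H-\kappa+r)/K}.\tag{7}$$

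Suppose $d=K^2$, so that $\kappa=4K$. The right side of (7) is at most $\frac12e^{\bar H/K}$ when $\bar H\ge8K$, and at most $e^{11}$ otherwise. By Cauchy–Schwarz, $\mathbb Ee^{\bar H/K}\le M$. Hence $M\le M/2+e^{11}$.

Suppose instead that $d<K^2$. Then one of $H_{t-d}$ and $H_{t+d}$ is identically zero, so $\mathbb Ee^{\bar H/K}\le\sqrt M$. Now (7) gives $M\le e^7\sqrt M$.

In both cases (5) follows. ∎

## References

1. M. Aires and J. Kahn, *Variance vs. range for linear extensions, and balancing extensions in posets of bounded width*, arXiv:2510.26134 (2025).
2. M. Aires, *Proof of the Kahn–Saks conjecture*, arXiv:2609.30895 (2026).
3. M. Aires, S. H. Chan, I. Pak and G. Panova, *Breaking the infinite barrier in the 1/3–2/3 conjecture*, arXiv:2609.30888 (2026).
4. D. E. Daykin, *A lattice is distributive iff $|A||B|\le|A\vee B||A\wedge B|$*, Nanta Math. 10 (1977), 58–60.
5. P. L. Ferrari and H. Spohn, *Constrained Brownian motion: fluctuations away from circular and parabolic barriers*, Ann. Probab. 33 (2005), 1302–1325.
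6. A. Haqi, *On the gap of finite posets*, arXiv:2608.12678 (2026).
7. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.
8. J. Kahn and M. Saks, *Balancing poset extensions*, Order 1 (1984), 113–126.
9. S. Ott and Y. Velenik, *Random walk conditioned to stay above a non-flat floor: curvature effects*, arXiv:2511.09280 (2025).
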